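\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RFH}{\mathrm{RFH}}
\newcommand{\Cont}{\mathrm{Cont}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hypertight contact manifolds without SFT compactness]
{Rabinowitz Floer homology of hypertight contact manifolds without SFT compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meiwes and Naef showed that the Rabinowitz Floer homology of a hypertight
contact manifold is defined for every supporting contact form and equals its
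singular homology, and deduced the existence of translated points. We give a
short proof of both results. The symplectic form is never deformed, and SFT
compactness is replaced by an elementary estimate on the level curves of a
holomorphic map.
\end{abstract}
\maketitle

\section{Introduction}

Rabinowitz Floer homology, due to Cieliebak and Frauenfelder \cite{CF}, is the
Floer homology of a Lagrange multiplier functional whose critical points are
closed Reeb orbits. When no filling is available it has to be built in the
symplectisation, and one must keep Floer cylinders away from the concave end.

Throughout, $(\Sigma,\xi)$ is a closed connected cooriented contact manifold of
dimension $2n-1$, and $\mathcal C(\xi)$ is the set of its positive contact
forms. We assume that it is \textbf{hypertight}: some
$\alpha_0\in\mathcal C(\xi)$ has no contractible closed Reeb orbit, simple or
multiply covered. Albers, Fuchs and Merry \cite{AFM} constructed Rabinowitz
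Floer homology for the form $\alpha_0$ itself. Meiwes and Naef \cite{MN}
defined groups $\RFH_*(\Sigma,\alpha;\hat\varphi)$ for all
$\alpha\in\mathcal C(\xi)$ and all $\hat\varphi$ in the space
$\mathcal P\Cont_0(\Sigma,\xi)$ of contact isotopies starting at the identity.
The purpose of this note is to give a short proof of their main theorem.

\begin{thm}[Meiwes--Naef]\label{thm:main}
If $(\Sigma,\xi)$ is hypertight, then $\RFH_*(\Sigma,\alpha;\hat\varphi)$ is
well defined for every $\alpha\in\mathcal C(\xi)$ and every
$\hat\varphi\in\mathcal P\Cont_0(\Sigma,\xi)$, and
\[
 \RFH_*(\Sigma,\alpha;\hat\varphi)\cong \mathrm H_{*+n-1}(\Sigma;\Z_2).
\]
In particular, any two supporting contact forms give isomorphic groups.
\end{thm}

Following Sandon \cite{Sa}, we call $p\in\Sigma$ a \textbf{translated point} of
a contactomorphism $\varphi$ with respect to $\alpha$ if
$(\varphi^*\alpha)_p=\alpha_p$ and $\varphi(p)$ lies on the Reeb orbit of $p$.
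We also recover the main application of \cite{MN}.

\begin{thm}[Meiwes--Naef]\label{thm:tp}
Suppose that $(\Sigma,\xi)$ is hypertight.
\begin{enumerate}
\item[i)] Every $\varphi\in\Cont_0(\Sigma,\xi)$ has a translated point with
respect to every $\alpha\in\mathcal C(\xi)$.
\item[ii)] For a residual set of pairs $(\alpha,\varphi)$ there are at least
$\sum_i\dim\mathrm H_i(\Sigma;\Z_2)$ of them.
\end{enumerate}
\end{thm}

Statement i) fails on some contact manifolds that are not hypertight, see
\cite{Ca,He}.

The proof of Theorem \ref{thm:main} in \cite{MN} has two substantial analytic
ingredients. The first is the SFT compactness theorem
\cite[Theorem 5.3]{AFM}, which is proved by the method of Cieliebak and Mohnke
\cite{CM} or by Fish's target-local compactness \cite{Fi}. SFT compactness is
still the tool used at the concave end in recent work such as \cite{Sh,St}. The
second is an estimate in the style of Bae and Frauenfelder \cite{BF} for Floer
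cylinders of a varying symplectic form. We need neither.

In place of the first we use the following observation. The level curves of the
radial coordinate on a holomorphic cylinder are contractible loops transverse
to $\xi$, and the energy bounds their periods. Since $\alpha_0$ has no
contractible Reeb orbit, each of them fails to be a Reeb orbit by a definite
amount in $L^2$. The integral of this defect over all levels is again bounded
by the energy. Hence the cylinder has bounded depth
(Proposition \ref{prop:depth}). No bubbling analysis and no limit of
holomorphic curves is involved.

The second ingredient disappears after a change of coordinates, which turns the
deformation of the symplectic form into a deformation of the Hamiltonian. A
single estimate (Theorem \ref{thm:bounds}) then serves for the differential,
for changes of $\hat\varphi$ and for changes of $\alpha$.

The only Floer theory that we quote is the general construction of a Floer
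complex from a priori bounds. It is stated in Section \ref{sec:def}, and it
underlies the definition in \cite{MN} in the same way. All the bounds are proved
here, and no result of \cite{MN} or \cite{AFM} is used.

\begin{rem}
Several steps adapt known arguments. The bound on the Lagrange multiplier, and
the idea of moving the hypersurface in small steps, are due to Cieliebak and
Frauenfelder \cite{CF}. The perturbed functional and the corresponding bound are
due to Albers and Frauenfelder \cite{AF1}. For the link with translated points
and for genericity see \cite{AlM,AF2}. The argument at the convex end is that of
Abouzaid and Seidel \cite[Lemma 7.2]{AS}, and the final computation for
$\alpha_0$ is the one in \cite{AFM}. That holomorphic curves in a
symplectisation detect Reeb orbits is Hofer's discovery \cite{Ho}. Level sets of
such curves are used as approximate orbits by Fish and Hofer \cite{FH} and by
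Prasad \cite{Pr}, to construct invariant sets and invariant measures. These are
the closest precedents we know for the proof of Proposition \ref{prop:depth}.
\end{rem}

\section{The perturbed action functional on the symplectisation}

Let $M=\Sigma\times(0,\infty)$, $\lambda=r\alpha_0$ and $\omega=d\lambda$.
Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=-dH$. For
$\alpha=g\alpha_0\in\mathcal C(\xi)$ put $r_\alpha=r/g$. Then
$\lambda=r_\alpha\alpha$, and in the coordinates $(x,r_\alpha)$ the field
$X_{r_\alpha}$ is the Reeb field of $\alpha$.

Fix $\nu>0$ and a smooth nondecreasing function $h$ on $(0,\infty)$ which equals
$r-1$ on $[e^{-\nu},e^\nu]$ and is locally constant outside
$(e^{-2\nu},e^{2\nu})$. Set $H_\alpha=h(r_\alpha)$ and $b=1-e^{-\nu}$. Then
\begin{equation}\label{eq:one}
 \lambda(X_{H_\alpha})-H_\alpha=1\qquad\text{wherever }|H_\alpha|<b.
\end{equation}
Fix also a smooth $\kappa:S^1\to\R$ of integral $1$ which vanishes on
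$[\frac12,1]$. A \textbf{perturbation} is any compactly supported smooth
function $L$ on $S^1\times M$ with $L_t=0$ for $t\in[0,\frac12]$. For a
contractible loop $u:S^1\to M$ and $\eta\in\R$ define
\[
 \A^L_\alpha(u,\eta)=\int_{S^1}u^*\lambda-\eta\int_0^1\kappa(t)H_\alpha(u)\,dt
 -\int_0^1L_t(u)\,dt .
\]
The critical points are the pairs with
\[
 v:=\partial_tu-\eta\kappa X_{H_\alpha}(u)-X_{L_t}(u)=0,\qquad
 \int_0^1\kappa H_\alpha(u)\,dt=0 .
\]
At a critical point $H_\alpha(u)$ is constant on $[0,\frac12]$, and so vanishes
there.

A path $\hat\varphi=\{\varphi_t\}$ determines a perturbation as follows.
Reparametrise it to be stationary on $[0,\frac12]$ and near $1$. Write
$\varphi_t^*\alpha=\rho_t\alpha$, and let $l_t$ be the contact Hamiltonian with
respect to $\alpha$. The lifts
$\tilde\varphi_t(x,r_\alpha)=(\varphi_t(x),r_\alpha/\rho_t(x))$ form the
Hamiltonian flow of $r_\alpha l_t$. We take $L_t=\beta(r_\alpha)r_\alpha l_t$,
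where $\beta$ equals $1$ on $[e^{-\nu},e^\nu]$ and $0$ outside
$(e^{-2\nu},e^{2\nu})$.

\begin{rem}\label{rem:straight}
This is the functional of \cite{MN} in other coordinates. There one uses the
Hamiltonians $h(r)$ and $\beta(r)rl_t$ and the $1$-form $f\alpha_0$. Here
$\partial_rf>0$, $f=rg$ for $r>e^{-3\nu}$, and $f$ is a constant multiple of $r$
for $r<e^{-4\nu}$. The map $F(x,r)=(x,f(x,r))$ is a diffeomorphism of $M$ with
$F^*\lambda=f\alpha_0$. The function $r_\alpha\circ F$ equals $r$ for
$r>e^{-3\nu}$, and elsewhere both lie in $(0,e^{-3\nu}]$, where $h$ and $\beta$
are constant. So $F$ carries the functional of \cite{MN} to $\A^L_\alpha$.
\end{rem}

As in \cite{MN}, one takes $\nu$ so large that the cutoff does not affect the
critical points. It suffices that $e^{-\nu}<\rho_t<e^\nu$. This matters only for
the following description, since our estimates hold for all $\nu$ and all $L$.
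Let $\theta^t$ be the Reeb flow of $\alpha$ and let $\varphi=\varphi_1$. Writing
$u(\frac12)=(p,1)$ in the coordinates $(x,r_\alpha)$, we see that the critical
points correspond to those solutions $(p,\eta)\in\Sigma\times\R$ of
\begin{equation}\label{eq:tp}
 \tilde\varphi(p,1)=(\theta^{-\eta}(p),1)
\end{equation}
for which the resulting loop is contractible. The points $p$ occurring in
solutions of \eqref{eq:tp} are exactly the translated points. In the same way,
the kernel of the Hessian is the solution space of the linearisation of
\eqref{eq:tp}. We call $(p,\eta)$ \textbf{nondegenerate} if this space is zero.

\begin{lem}\label{lem:generic}
Given $\alpha$, every path can be $C^\infty$-approximated by paths for which all
solutions of \eqref{eq:tp} are nondegenerate. If $n\ge2$, one can also arrange
that no translated point lies on a given countable union of closed Reeb orbits.
\end{lem}

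\begin{proof}
Let $k_0=1$ and let $k_1,\dots,k_q$ be the components of an embedding of
$\Sigma$ in $\R^q$. The differentials $d(r_\alpha k_i)$ span $T^*M$ everywhere.
Let $\psi_y$ be the time-one map of the contact Hamiltonian $\sum y_ik_i$. For
$y$ in a small ball, $y\mapsto\tilde\psi_y(\tilde\varphi(p,1))$ is a submersion
for each $p$. Hence
\[
 (y,p,\eta)\longmapsto
 \big(\tilde\psi_y(\tilde\varphi(p,1)),\,(\theta^{-\eta}(p),1)\big)\in M\times M
\]
is transverse to the diagonal, and remains so if $p$ is confined to a closed
orbit. By Sard's theorem the same holds for almost every fixed $y$. For $p$ on a
closed orbit and $n\geq2$, transversality means that there is no solution,
because $2<2n$. Now append to the path a short isotopy leading to
$\psi_y\varphi$.
\end{proof}

An almost complex structure $J$ is compatible if $\omega(\cdot,J\cdot)$ is a
metric; thus our $J$ is minus that of \cite{MN}. It is \textbf{SFT-like} for
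$\alpha$ if moreover, in the coordinates $(x,r_\alpha)$, it is dilation
invariant, preserves $\xi$ and sends $r_\alpha\partial_{r_\alpha}$ to the Reeb
field. In that case $\lambda\circ J=dr_\alpha$. Fix $J_0$ which is SFT-like for
$\alpha_0$. We use compatible families $J=J_{t,\eta}$ which equal $J_0$ outside
a compact subset of $M$, with all derivatives bounded uniformly in $\eta$. The
dependence on $\eta$ is allowed for the sake of transversality \cite{AbM}. The
convention of \cite{MN} at the convex end gives the same complexes, see
Remark \ref{rem:J}. For the $L^2$-metric defined by $J$,
\[
 \nabla\A^L_\alpha(u,\eta)=\Big(-Jv,\,-\int_0^1\kappa H_\alpha(u)\,dt\Big).
\]

\subsection{Bounds for the moduli spaces}

A \textbf{homotopy} is a smooth family $(\alpha_s,L_s,J_s)_{s\in\R}$ which is
constant for $s\ll0$ and for $s\gg0$. Write $H_s=H_{\alpha_s}$ and
$\A_s=\A^{L_s}_{\alpha_s}$. We require that, for some $0<r_0<r_1$, we have
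$dH_s=0$, $L_s=0$ and $J_s=J_0$ outside a fixed compact subset of
$\Sigma\times(r_0,r_1)$. All critical loops then lie in
$\Sigma\times(r_0,r_1)$.

A \textbf{flow line} is a solution $w=(u,\eta)$ of $w'=-\nabla\A_s(w)$ which
converges to critical points as $s\to\pm\infty$. We denote their actions by
$a_\pm$ and the energy by $E(w)=\int\|w'\|^2ds$. Give $\R\times S^1$ the complex
structure $j\partial_t=\partial_s$ and the corresponding orientation. Where
$r\circ u\notin(r_0,r_1)$ the map $u$ is holomorphic, that is
$\partial_su=J_0\partial_tu$, and there
\begin{equation}\label{eq:hol}
 u^*\omega=|\partial_su|^2\,dt\wedge ds,\qquad u^*\lambda\circ j=d(r\circ u).
\end{equation}

\begin{defn}
For a homotopy put
\[
 \mu=\sup|dH_s|_{J_s},\qquad
 \epsilon=\frac{b}{2(1+\mu\|\kappa\|_{L^1})}<1,\qquad
 V=\|\kappa\|_{L^1}\int_\R\|\partial_sH_s\|_\infty\,ds .
\]
The homotopy is \textbf{short} if $V\le\epsilon/6$.
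\end{defn}

There is no condition on $L_s$, and every homotopy with constant $\alpha_s$ is
short. We shall also need the finite quantities
\[
 \Lambda=\int_\R\|\partial_sL_s\|_\infty\,ds,\qquad
 C_0=\sup_{r\le r_1}|\lambda|_{J_s}+\sup|\lambda(X_{L_s})-L_s| .
\]
Note here that $|\lambda|_{J_0}=\sqrt r$.

\begin{thm}\label{thm:bounds}
Every flow line $w=(u,\eta)$ of a short homotopy satisfies
\begin{enumerate}
\item[a)] $a_+-\frac12|a_+|\le a_-+\frac12|a_-|+C$,
\item[b)] $E(w)+\sup|\eta|\le C(1+|a_-|+|a_+|)$,
\item[c)] $r_*\le r\circ u\le r_1$.
\end{enumerate}
Here $C$ depends only on upper bounds for $1/\epsilon$, $\Lambda$ and $C_0$,
while $r_*>0$ depends only on $r_0$ and an upper bound for $E(w)$.
\end{thm}

We begin with the concave end. Let $R_0$ be the Reeb field of $\alpha_0$. Give
$\Sigma$ the metric for which $R_0$ is a unit normal to $\xi$ and which equals
$d\alpha_0(\cdot,J_0\cdot)$ on $\xi$.

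\begin{lem}\label{lem:defect}
For each $K>0$ there is $\delta(K)>0$ such that every contractible loop
$\gamma:\R/T\Z\to\Sigma$ with $0<T\le K$ and $\alpha_0(\dot\gamma)=1$ satisfies
\[
 D(\gamma):=\int_0^T|\dot\gamma-R_0(\gamma)|^2\,dt\ge\delta(K).
\]
\end{lem}

\begin{proof}
Embed $\Sigma$ in a Euclidean space and extend $\alpha_0$ and $R_0$ with compact
support. A constant $1$-form integrates to zero over a loop, so we may subtract
from $\alpha_0$ its value at $\gamma(0)$. For a constant $c$ independent of
$\gamma$ this gives
\[
 T=\int\gamma^*\alpha_0\le c\,\mathrm{length}(\gamma)^2
 \le cT\int_0^T|\dot\gamma|^2dt=cT\big(T+D(\gamma)\big).
\]
Thus $T+D(\gamma)\ge1/c$. Suppose that $D(\gamma_k)\to0$ for a sequence of such
loops. Passing to a subsequence, $T_k\to T\in[1/c,K]$ and $\gamma_k(0)\to p$.
Since $\dot\gamma_k-R_0(\gamma_k)$ tends to zero in $L^1$, Gronwall's inequality
shows that the loops $\gamma_k(T_k\,\cdot)$ converge uniformly to the Reeb
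trajectory of duration $T$ starting at $p$. This trajectory is therefore closed
and contractible, contrary to the choice of $\alpha_0$.
\end{proof}

\begin{prop}\label{prop:depth}
Let $u=(x,r):\R\times S^1\to M$ be a smooth cylinder of contractible loops.
Suppose that $Z=\{r\le r_0\}\subset\R\times S^1$ is compact, that $u$ is
$J_0$-holomorphic on $Z$, and that $\int_Zu^*\omega\le E$, where $E>0$. Then
\[
 r\ge\tfrac12r_0\,e^{-K/\delta(K)},\qquad K=2E/r_0 .
\]
\end{prop}

\begin{proof}
On $Z$ the $\xi$-component of $dx$ is complex linear, so $x^*d\alpha_0\ge0$.
Consider a regular point of $r$ in $Z$. By \eqref{eq:hol} we have
$x^*\alpha_0\circ j=dr/r$. So there is a unique tangent vector $\mathbf n$ with
$dr(\mathbf n)=r$ and $x^*\alpha_0(\mathbf n)=0$. The vector $j\mathbf n$ is
tangent to the level curve, and $dx(j\mathbf n)=R_0+\zeta$ with $\zeta\in\xi$.
Then $dx(\mathbf n)=-J_0\zeta$, and evaluation on $(\mathbf n,j\mathbf n)$ shows
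that
\begin{equation}\label{eq:pointwise}
 x^*d\alpha_0=|\zeta|^2\,\frac{dr}{r}\wedge x^*\alpha_0 .
\end{equation}

Write $Z_c=\{r\le c\}$ and choose a regular value $c_0\in[r_0/2,r_0)$ of $r$. We
may assume that $m:=\min_Z r<c_0$. For each regular value $c\in(m,c_0]$, Stokes'
theorem gives
\begin{equation}\label{eq:flux}
 \int_{\partial Z_c}x^*\alpha_0=\int_{Z_c}x^*d\alpha_0
 \le\int_{Z_{c_0}}x^*d\alpha_0=\frac1{c_0}\int_{Z_{c_0}}u^*\omega\le K .
\end{equation}
The boundary $\partial Z_c$ is a finite union of circles. It is nonempty because
the cylinder is connected. Parametrise one of these circles by the flow of
$j\mathbf n$. Its image under $x$ is a loop $\gamma$ with
$\dot\gamma=R_0+\zeta$, and its period is at most $K$ by \eqref{eq:flux}. It is
contractible, since $x$ is trivial on $\pi_1(\R\times S^1)$. Hence
$\int_{\partial Z_c}|\zeta|^2x^*\alpha_0\ge D(\gamma)\geq\delta(K)$ by
Lemma \ref{lem:defect}. Almost every $c$ is regular, so \eqref{eq:pointwise} and
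Fubini's theorem yield
\[
 K\ge\int_{Z_{c_0}}x^*d\alpha_0
 \ge\int_m^{c_0}\Big(\int_{\partial Z_c}|\zeta|^2x^*\alpha_0\Big)\frac{dc}{c}
 \ge\delta(K)\log\frac{c_0}{m}. \qedhere
\]
\end{proof}

Next we compare the multiplier with the action.

\begin{lem}\label{lem:eta}
Let $u$ be a loop in $\{r\le r_1\}$. If $\|\nabla\A_s(u,\eta)\|\le\epsilon$,
then $|\A_s(u,\eta)-\eta|\le C_0$.
\end{lem}

\begin{proof}
We omit the index $s$. By assumption $\|v\|_{L^2}\le\epsilon$ and
$|\int\kappa H(u)\,dt|\le\epsilon$. On $[0,\frac12]$ we have
$\frac{d}{dt}H(u)=dH(v)$, so $H(u)$ oscillates there by at most $\mu\epsilon$.
As $\int\kappa=1$, it follows that
$|H(u)|\le\epsilon+\|\kappa\|_{L^1}\mu\epsilon<b$ on $[0,\frac12]$. Now insert
$\partial_tu=v+\eta\kappa X_H+X_L$ in $\A$ and use \eqref{eq:one}:
\[
 \A(u,\eta)=\eta+\int_0^1\lambda(v)\,dt
 +\int_0^1\big(\lambda(X_L)-L\big)(u)\,dt . \qedhere
\]
\end{proof}

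\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Suppose first that $r\circ u$ exceeds $r_1$ somewhere, and choose a regular
value $c$ between $r_1$ and its maximum. Then $Y=\{r\circ u\ge c\}$ is compact
with nonempty boundary. By \eqref{eq:hol} we have $u^*\omega\geq0$ on $Y$, while
$u^*\lambda$ is negative on the oriented boundary. This contradicts Stokes'
theorem. So $r\circ u\le r_1$.

Put $N=\sup|\eta|$, which is finite because $\eta$ converges at both ends. Put
also $A=|a_-|+|a_+|$ and $\Delta=VN+\Lambda$. We have
\[
 \frac{d}{ds}\A_s(w)=-\|w'\|^2+(\partial_s\A_s)(w),\qquad
 \int_\R|(\partial_s\A_s)(w)|\,ds\le\Delta .
\]
Therefore
\begin{equation}\label{eq:energy}
 0\le E(w)\le a_--a_++\Delta,\qquad |\A_s(w(s))|\le A+\Delta .
\end{equation}
Given $s$, let $s'\ge s$ be the first time at which $\|w'\|\le\epsilon$. It
exists since the energy is finite. Between $s$ and $s'$ we have
$|\eta'|\le\|w'\|\le\|w'\|^2/\epsilon$. Lemma \ref{lem:eta} at time $s'$ thus
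gives $|\eta(s)|\le|\A_{s'}(w(s'))|+C_0+E(w)/\epsilon$, and so
\begin{equation}\label{eq:N}
 N\le\frac2\epsilon(A+\Delta)+C_0 .
\end{equation}
Multiplying by $V\le\epsilon/6$ we find
$\Delta\le\frac13(A+\Delta)+C_0+\Lambda$, that is,
\[
 \Delta\le\tfrac12A+\tfrac32(C_0+\Lambda).
\]
Together with \eqref{eq:energy} and \eqref{eq:N} this proves a) and b).

Finally, $\{r\circ u\le r_0\}$ is compact because the asymptotes lie in
$\{r>r_0\}$. The integral of $u^*\omega$ over this set is at most $E(w)$ by
\eqref{eq:hol}. Proposition \ref{prop:depth} gives the lower bound in c).
\end{proof}

\begin{rem}\label{rem:J}
After the change of coordinates in Remark \ref{rem:straight}, a structure $J$
used in \cite{MN} is SFT-like for $\alpha_0$ near $r=0$, and we take this
structure as $J_0$. On $\{r_\alpha\ge c\}$, for some large $c$, it is SFT-like
for $\alpha$. Change $J$ on $\{r_\alpha> c+1\}$, keeping it compatible, so that
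it equals $J_0$ near infinity. The first paragraph of the proof above uses the
identity $\lambda\circ J=dr$ only along the chosen level, and it works equally
with $r_\alpha$ in place of $r$. So neither the old nor the new flow lines enter
$\{r_\alpha>c\}$, and the moduli spaces are unchanged.
\end{rem}

\section{Definition of the homology groups}\label{sec:def}

Suppose that $\A^L_\alpha$ is Morse--Bott. By Lemma \ref{lem:eta} and the
critical point equation, the critical set is compact in each bounded action
window. Choose a Morse function and a metric on it. The chain group consists of
the formal $\Z_2$-sums of critical points of this function whose actions are
bounded above.\footnote{This is the completion on which an action-decreasing
differential is defined. In the arXiv version of \cite{MN} the inequality is
printed the other way round.} It carries the usual Conley--Zehnder grading,
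normalised as in \cite{AFM,MN}: for $L=0$, a critical point of Morse index $k$
on the component of constant loops has degree $k-n+1$. As usual, degrees are
read modulo $2c_1(\xi)(\pi_2(\Sigma))$ if this group is nonzero.

We use the following standard facts. See \cite[Section 3 and Appendix A]{CF} and
\cite[Appendix A]{Fr} for the construction with cascades, and \cite{AbM} for
transversality. Since $\omega$ is exact, flow lines with Morse--Bott ends,
bounded energy and values in a fixed compact subset of $M\times\R$ are compact up
to breaking. Suppose that these bounds hold for the flow lines in question
whenever $a_-$ is bounded above and $a_+$ is bounded below. Then, for generic
metrics and after arbitrarily small perturbations of $J$ inside
$\Sigma\times(r_0,r_1)$, counts modulo $2$ of rigid flow lines with cascades
have these properties.
\begin{enumerate}
\item[(F1)] A constant homotopy defines a boundary operator. Data for which it
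is defined in this way are called \textbf{regular}.
\item[(F2)] A homotopy between regular data defines a chain map of degree zero.
The constant homotopy induces the identity on homology. If the bounds hold for a
concatenation of two homotopies, uniformly in the length of the neck, then it
induces the composite map.
\item[(F3)] Homotopies which are joined, with fixed ends, by a path of homotopies
satisfying the bounds uniformly induce the same map on homology.
\end{enumerate}

Theorem \ref{thm:bounds} supplies these bounds for short homotopies. Indeed, the
functions $a\mapsto a\pm\frac12|a|$ are increasing bijections of $\R$. So by a),
an upper bound on $a_-$ bounds $a_+$ above, and a lower bound on $a_+$ bounds
$a_-$ below. If both are given then $a_\pm$ are bounded, and b) and c) apply. The
same two implications show that the maps and chain homotopies are defined on
infinite sums. The constants are uniform in compact families and do not see the
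length of a neck.

For regular data we write $\RFH_*(\alpha,L,J)$ for the homology. If $L$ comes
from $\hat\varphi$, this is by definition $\RFH_*(\Sigma,\alpha;\hat\varphi)$.
For a degenerate path one uses nearby nondegenerate paths, which exist by
Lemma \ref{lem:generic}. That lemma, applied to the constant path, also shows
that regular data exist for every $\alpha$, with $J$ as close to $J_0$ as we
like.

\section{Continuation maps and invariance}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: fixed contact form.} Perturbations form a convex set, and the
structures $J$ form a contractible one. So any two regular choices $(L,J)$ are
joined by a homotopy with $\alpha_s\equiv\alpha$, which is unique up to
deformation. All such homotopies have $V=0$. By (F2) and (F3) the groups
$\RFH_*(\alpha,L,J)$ are canonically isomorphic to one another. Denote them by
$\RFH_*(\alpha)$. In particular $\RFH_*(\Sigma,\alpha;\hat\varphi)$ is well
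defined, also for degenerate paths, and equals $\RFH_*(\alpha)$.

\emph{Step 2: varying the contact form.} Let
$\alpha^\sigma=(1-\sigma)\alpha_0+\sigma\alpha$ for $\sigma\in[0,1]$. By Step 1
we may restrict attention to those $J$ whose metrics differ from that of $J_0$
by a factor less than $2$. They form a contractible neighbourhood of $J_0$. For
all homotopies with such $J_s$ and with $\alpha_s=\alpha^{\sigma(s)}$, the
number $\mu$ has a common upper bound, and $V$ is at most a fixed multiple of
$\int|\dot\sigma|\,ds$. Hence there is $\tau>0$ such that each of them with
$\int|\dot\sigma|\,ds\le2\tau$ is short, whatever $L_s$ may be.

Let $|\sigma_1-\sigma_2|\le\tau$. Choose regular data for $\alpha^{\sigma_1}$
and $\alpha^{\sigma_2}$, and join them in both directions by homotopies with
monotone $\sigma(s)$. These homotopies are short, and so are their two
concatenations. Each concatenation deforms to a constant homotopy through short
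homotopies, because linear interpolation between $\sigma(s)$ and a constant does
not increase $\int|\dot\sigma|\,ds$. By (F2) and (F3) the two continuation maps
are mutually inverse. Finitely many such steps give
$\RFH_*(\alpha)\cong\RFH_*(\alpha_0)$.

\emph{Step 3: computation.} Take $\alpha_0$ and $L=0$. A critical point with
$\eta\ne0$ would give a contractible closed Reeb orbit. So the critical set
consists of the constant loops in $\Sigma\times\{1\}$, with $\eta=0$. The kernel
of the Hessian is given by
\[
 \partial_t\hat u=\hat\eta\,\kappa R_0,\qquad \int_0^1\kappa\,dr(\hat u)\,dt=0 .
\]
Periodicity forces $\hat\eta=0$, and then $\hat u$ is constant and tangent to
$\Sigma$. Thus the functional is Morse--Bott. All critical points have action
zero, so all flow lines are constant. The complex is therefore the Morse complex
of $\Sigma$ with degrees lowered by $n-1$, and
$\RFH_*(\alpha_0)\cong\mathrm H_{*+n-1}(\Sigma;\Z_2)$.
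\end{proof}

\section{Application to translated points}

\begin{proof}[Proof of Theorem \ref{thm:tp}]
Choose a path ending at $\varphi$, and take $\nu$ large. If $\varphi$ has no
translated point, then \eqref{eq:tp} has no solution. The functional is then
Morse and its complex is zero, which contradicts Theorem \ref{thm:main}. This
proves i).

For ii) let first $n\ge2$. For $k\geq1$ let $\mathcal G_k$ be the set of pairs
$(\alpha,\varphi)$ such that every solution of \eqref{eq:tp} with $|\eta|\le k$
is nondegenerate and satisfies $\theta^T(p)\ne p$ for all $T\in[1,k]$. By
compactness $\mathcal G_k$ is open. It is well known that the contact forms
whose closed Reeb orbits are all nondegenerate are dense, and such a form has
only countably many closed orbits. So $\mathcal G_k$ is dense by
Lemma \ref{lem:generic}. For a pair in $\bigcap_k\mathcal G_k$ the functional is
Morse. Moreover no translated point lies on a closed orbit, so $p$ determines
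$\eta$ in \eqref{eq:tp}. There are thus at least as many translated points as
generators of the complex, and Theorem \ref{thm:main} gives the bound.

If $n=1$, then $\Sigma$ is a single Reeb orbit. Writing
$\varphi^*\alpha=\rho\alpha$ we have $\int\rho\alpha=\int\alpha$. Hence $\rho=1$
at two or more points of the circle, and these are translated points.
\end{proof}

\end{document}
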